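\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{times,mathptmx}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\conn}{\thinspace\sharp\thinspace}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\title{Homology $3$-spheres in the $6$-sphere via $2$-handlebodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}\sloppy
\begin{abstract}
Takase classified the smooth embeddings of an integral homology $3$-sphere
in the $6$-sphere by an integer read off from a Seifert surface.
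We give a short direct proof. Two embeddings with the same invariant
turn out to bound the same $4$-dimensional $2$-handlebody
with the same normal Euler class, and are then isotopic
by immersion theory and general position.
Haefliger's classification of knotted $3$-spheres is not assumed;
it comes out as a special case.
We also recover the classification up to homology bordism
and the criterion for compression into the $5$-sphere.
\end{abstract}
\maketitle

\section{Introduction}
Haefliger \cite{hae1,hae2} discovered that the $3$-sphere knots smoothly
in the $6$-sphere, and that the group $C^3_3$ of such knots is infinite cyclic.
Following work of Bo\'echat and Haefliger \cite{b-h},
the class of a knot was expressed through a Seifert surface by
Guillou and Marin \cite{g-m} and by Takase \cite{takase2}.

Takase \cite{takase} extended this to every oriented integral homology
$3$-sphere $\Sigma$. An embedding $F\co\Sigma\hookrightarrow S^6$ bounds
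an oriented $4$-manifold $V\subset S^6$, with signature $\sigma(V)$ and
normal Euler class $e_V$. His main theorem
\cite[Proposition~4.1 and Theorem~4.2]{takase} says that
\[
\Omega(F)=-\frac{1}{8}\bigl(\sigma(V)-e_V^2\bigr)
\]
is independent of $V$ and defines a bijection from the set
$\Emb(\Sigma,S^6)$ of isotopy classes onto $\Z$.
A bijection with $C^3_3$ had been announced by Hausmann \cite{hausmann}.

The proof in \cite{takase} reduces the problem by engulfing to the case of $S^3$,
where it quotes Haefliger's theorem and the formula of \cite{g-m,takase2}.
The invariance of $\Omega$ is obtained from functional cup products and
a triple point formula, and its invariance under homology bordism from \cite{b-h}.
Skopenkov \cite{skopenkov} later classified the embeddings of
all closed connected orientable $3$-manifolds in $S^6$.
One of his proofs rests on Kreck's modified surgery, and the other on
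Haefliger's theorem and smoothing theory.
Moriyama \cite{moriyama} recovered the invariant from a cobordism theory
of pairs in codimension three.

In this paper we prove the theorem by working on the Seifert surface alone.
A \textit{$2$-handlebody}, by which we mean $D^4$ with only $2$-handles attached,
has a $2$-dimensional spine. General position therefore applies to it in $S^6$,
although it fails for its $3$-dimensional boundary, and
its embeddings are classified by the normal Euler class
(Proposition~\ref{prop:euler}).
Any Seifert surface can be turned into a $2$-handlebody
(Proposition~\ref{prop:handle}), and if $\Omega(F_0)=\Omega(F_1)$ then
the two handlebodies and their Euler classes can be made to agree
(Corollary~\ref{cor:one} and Proposition~\ref{prop:stable}).
This gives the classification (Theorem~\ref{thm:main}).
All the invariance properties of $\Omega$ come from
one computation with a blow-up (Proposition~\ref{prop:compare}).

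Apart from textbook facts on transversality, handles, obstructions and
intersection forms, the proof quotes two classical results:
the Smale--Hirsch theorem and the determination of the bordism group
$\Omega_4^{\mathrm{spin}^c}$. They are stated as
Theorems~\ref{thm:hirsch} and~\ref{thm:bordism}.
It uses no earlier result on knots in $S^6$, and no engulfing, Whitney trick,
surgery obstruction or $h$-cobordism theorem.
The compression criterion and the homology bordism classification of \cite{takase}
are deduced in Corollary~\ref{cor:compress} and Theorem~\ref{thm:gamma},
with the help of further standard facts recalled there.

Manifolds and maps are smooth, manifolds are oriented,
and corners are rounded without comment.
Coefficients are integers, $I=[0,1]$, and
$\Sigma,\Sigma_0,\Sigma_1$ denote integral homology $3$-spheres.
A class in $H^2(M)$ is \textit{characteristic} if it reduces to $w_2(M)$ modulo $2$;
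the normal Euler class of a $4$-manifold immersed in $S^6$ is an example.
If the boundary of a compact $4$-manifold $V$ consists of homology spheres, then
$H^2(V)=H^2(V,\partial V)$, the intersection form is unimodular, and
we write $x^2\in\Z$ for the value of $x\smile x$ on the fundamental class.

\section{Seifert surfaces}
In this section we construct Seifert surfaces and then simplify them.

\begin{definition}
A \textit{Seifert surface} for $F\co\Sigma\hookrightarrow S^6$ is a compact connected
oriented $4$-manifold $V\subset S^6$ with oriented boundary $F(\Sigma)$.
We identify $\partial V$ with $\Sigma$ by $F$, and denote
the normal Euler class by $e_V\in H^2(V)$.
\end{definition}

The normal bundle of $F$ is trivial, because the groups
$H^k(\Sigma;\pi_{k-1}(\SO(3)))$ vanish.
Fix a tubular neighbourhood $\Sigma\times D^3\subset S^6$.
We say that $V$ has \textit{direction} $\nu\co\Sigma\to S^2$ if it meets
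this neighbourhood in the collar $\{(x,t\nu(x))\mid x\in\Sigma,\ t\in I\}$.
By the uniqueness of tubular neighbourhoods, any Seifert surface has a direction
after an isotopy of $S^6$ fixing $F(\Sigma)$.

The following lemma is standard; compare \cite{skopenkov,moriyama}.

\begin{lemma}\label{lem:zero}
Let $X$ be a compact manifold with $H^3(X,\partial X)=0$.
Then every closed oriented submanifold $Z\subset\partial X$ of codimension two
bounds a compact oriented proper submanifold of $X$.
\end{lemma}

\begin{proof}
The submanifold $Z$ is the oriented zero set of a transverse section of
a complex line bundle over $\partial X$.
The bundle extends over $X$, since $H^2(X)\to H^2(\partial X)$ is onto.
Extend the section transversely and take its zero set.
\end{proof}

\begin{proposition}\label{prop:seifert}
For every embedding $F\co\Sigma\hookrightarrow S^6$ and every map
$\nu\co\Sigma\to S^2$, there is a Seifert surface for $F$ with direction $\nu$.
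\end{proposition}

\begin{proof}
The exterior $X=S^6\smallsetminus(\Sigma\times\Int D^3)$ satisfies
$H^3(X,\partial X)\approx H^3(S^6,F(\Sigma))\approx H^2(\Sigma)=0$.
By Lemma~\ref{lem:zero}, the graph of $\nu$ in $\partial X=\Sigma\times S^2$
bounds a submanifold of $X$. Discard its closed components and add the collar.
\end{proof}

Next we use ambient surgery, in the spirit of \cite{hae1,levine},
to carry out the usual trading of handles.

\begin{proposition}\label{prop:handle}
If $V$ is a Seifert surface for $F$, then $F$ has a Seifert surface
of the same signature which is a $2$-handlebody.
\end{proposition}

\begin{proof}
The complement $S^6\smallsetminus V$ is simply connected.
Indeed, a loop in it bounds a generic disc in $S^6$, which meets $V$
in finitely many interior points, and each of these can be removed by
pushing the disc along a path in $V$ and across $\partial V$.

Let $\gamma\subset\Int V$ be an embedded circle.
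A normal push-off of $\gamma$ is null-homotopic in $S^6\smallsetminus V$.
By general position, $\gamma$ therefore bounds an embedded disc $D\subset S^6$
which meets $V$ only along $\gamma$ and is normal to $V$ there.
The normal bundle of $D$ has rank four, and over $\gamma$ it contains
the normal bundle of $\gamma$ in $V$.
This subbundle extends over $D$, because the oriented $3$-planes in $\R^4$
form the simply connected space $S^3$.
Thickening $D$ accordingly, we get $D^2\times D^3\subset S^6$ meeting $V$
exactly in a tubular neighbourhood $S^1\times D^3$ of $\gamma$.
Replace $S^1\times D^3$ by $D^2\times S^2$.
The result is a Seifert surface for $F$, obtained from $V$ by surgery on $\gamma$
with some framing. Surgery does not change the signature.

Now decompose $V$ into handles, with one $0$-handle and no $4$-handle.
The $0$- and $1$-handles form a boundary connected sum of $D^4$
with copies of $S^1\times D^3$.
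Surgery on the core of such a copy turns it into $D^2\times S^2$,
whatever the framing, and so replaces a $1$-handle by a $2$-handle.
The $3$-handles are $1$-handles attached to a collar of $\partial V$,
and are replaced by $2$-handles in the same way.
\end{proof}

\section{The normal Euler class}
In this section we see how $e_V^2$ depends on the Seifert surface,
and then study $2$-handlebodies equipped with a characteristic element.

\subsection{The comparison of two Seifert surfaces}
A \textit{homology cobordism} is a compact $4$-manifold $W$ with
$\partial W=\Sigma_0\sqcup(-\Sigma_1)$ for which both maps
$H_*(\Sigma_i)\to H_*(W)$ are isomorphisms.
A \textit{homology bordism} between embeddings
$F_i\co\Sigma_i\hookrightarrow S^6$ $(i=0,1)$ is a proper embedding of
such a $W$ in $S^6\times I$ which restricts to $F_i$ in $S^6\times\{i\}$.
The track of an isotopy is an example.

Fix a homology bordism $W\subset S^6\times I$, a product near the ends.
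Its normal bundle is trivial for the same reason as above.
Fix a tubular neighbourhood $W\times D^3$, and use its ends to define
directions of Seifert surfaces for $F_0$ and $F_1$.

\begin{definition}
A \textit{singular field} on $W$ is a map
$\nu\co W\smallsetminus\{p_1,\dots,p_n\}\to S^2=\C P^1$, with $p_j\in\Int W$,
which is independent of the collar coordinate near $\partial W$ and has the form
$(z,w)\mapsto[z:w]$ in a $\C^2$-valued chart centred at each $p_j$.
The \textit{sign} $\epsilon_j$ of $p_j$ is $-1$ if this chart preserves
orientation, and $+1$ otherwise.
\end{definition}

\begin{lemma}\label{lem:field}
Any two maps $\nu_i\co\Sigma_i\to S^2$ $(i=0,1)$ are the restrictions of
a singular field on $W$.
\end{lemma}

\begin{proof}
Triangulate $W$. The maps extend over the $3$-skeleton, since
$H^3(W,\partial W;\pi_2(S^2))\approx H_1(W)=0$.
On the boundary of each $4$-simplex we obtain a multiple of the Hopf map,
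which generates $\pi_3(S^2)$. Hence the map extends over the simplex
with finitely many singular points of the required form. Finally, smooth it.
\end{proof}

The blow-up in the next proof takes the place of the boundary connected sums
with punctured projective planes in \cite{takase}.

\begin{proposition}\label{prop:compare}
Let $V_0$ and $V_1$ be Seifert surfaces for $F_0$ and $F_1$ whose directions are
the restrictions of a singular field $\nu$ with signs $\epsilon_1,\dots,\epsilon_n$. Then
\[
\sigma(V_0)-\sigma(V_1)=\sum_j\epsilon_j=e_{V_0}^2-e_{V_1}^2.
\]
\end{proposition}

\begin{proof}
Let $U\subset W\times S^2$ be the closure of the graph of $\nu$, oriented like $W$.
Over the chart at $p_j$ it is the blow-up of $\C^2$ at the origin.
Thus $U$ is a smooth submanifold, and $H_2(U)$ has a basis consisting of
the disjoint spheres $E_j=\{p_j\}\times S^2$, with $E_j\cdot E_j=\epsilon_j$.
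Let $e_U$ be the normal Euler class of $U$ in $W\times S^2$.
Its value on $E_j$ is the intersection number of $U$ with a fibre $\{p\}\times S^2$.
This is $\pm1$, because $U$ is a graph away from the $p_j$. Therefore
\[
\sigma(U)=\sum_j\epsilon_j=e_U^2.
\]

Put $X=(S^6\times I)\smallsetminus(W\times\Int D^3)$ and
$T=W\cup(S^6\times\partial I)$. By excision and the Mayer--Vietoris sequence,
\[
H^3(X,\partial X)\approx H^3(S^6\times I,T)\approx H^2(T)=0.
\]
With their collars removed, $V_0$ and $V_1$ fit together with $U$ into a closed submanifold
\[
Z=V_0\cup(-U)\cup(-V_1)\subset\partial X.
\]
By Lemma~\ref{lem:zero}, $Z$ bounds a proper submanifold of $X$,
over which the normal Euler class $e_Z$ of $Z\subset\partial X$ extends.
Hence $\sigma(Z)=e_Z^2=0$.
The three pieces of $Z$ are glued along homology spheres, so $H^2(Z)$ is
the orthogonal sum of their second cohomology groups. It follows that
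$\sigma(V_0)-\sigma(V_1)=\sigma(U)$ and $e_{V_0}^2-e_{V_1}^2=e_U^2$.
\end{proof}

\begin{corollary}\label{cor:one}
Every embedding $F\co\Sigma\hookrightarrow S^6$ has a Seifert surface $V$ with $e_V^2=1$.
\end{corollary}

\begin{proof}
Take a Seifert surface $V_0$ with direction $\nu_0$, and let $W=\Sigma\times I$ be
the product bordism. Choose small disjoint coordinate balls in $\Int W$ whose signs
add up to $e_{V_0}^2-1$, and join them to $\Sigma\times\{0\}$ by disjoint vertical arcs.
The complement of the open balls retracts onto the union of $\Sigma\times\{0\}$,
the arcs and the boundary spheres.
So $\nu_0$ extends to a singular field $\nu$ with these signs.
Proposition~\ref{prop:seifert} gives a Seifert surface $V$ with direction
$\nu|_{\Sigma\times\{1\}}$, and $e_V^2=1$ by Proposition~\ref{prop:compare}.
\end{proof}

\subsection{Embeddings of $2$-handlebodies}
Our first quoted result is the following.

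\begin{theorem}[Smale--Hirsch \cite{hirsch}]\label{thm:hirsch}
For a compact $4$-manifold $V$, the differential induces a bijection from
the regular homotopy classes of immersions $V\looparrowright\R^6$ to
the homotopy classes of fibrewise injective linear maps $TV\to\R^6$.
\end{theorem}

The existence half of the next proposition is the construction used for
examples in \cite[\S\S2 and 4]{takase3}, following \cite[p.~95]{g-m}.

\begin{proposition}\label{prop:euler}
Let $V$ be a $2$-handlebody. Every characteristic element of $H^2(V)$ is
the normal Euler class of an embedding $V\hookrightarrow S^6$,
and this embedding is unique up to isotopy.
\end{proposition}

\begin{proof}
We may work in $\R^6$, and we first consider immersions.
By Theorem~\ref{thm:hirsch} they are classified by the sections of a bundle over $V$
with fibre $Q=\SO(6)/\SO(2)$.
Since $\pi_2(\SO(6))=0$ and $\pi_1(\SO(2))\to\pi_1(\SO(6))=\Z/2$ is onto,
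$Q$ is simply connected and the boundary map $\pi_2(Q)\to\pi_1(\SO(2))=\Z$
is an isomorphism onto $2\Z$.
This map is the Euler number of the normal plane bundle.
As $V$ is homotopy equivalent to a wedge of $2$-spheres, sections exist and are
classified by their difference class $d\in H^2(V;\pi_2(Q))\approx H^2(V)$
from a fixed section, and the normal Euler class changes by $2d$.
The group $H^2(V)$ is free, and its characteristic elements form a coset of $2H^2(V)$.
Hence each of them is the normal Euler class of exactly one regular homotopy class.

Let $K\subset V$ be the $2$-complex formed by the cores of the $2$-handles and
the cone in $D^4$ on their attaching circles.
The identity of $V$ is isotopic, through embeddings, to an embedding $r\co V\to V$
with image in any given neighbourhood of $K$.
Since $2+2<6$, a generic immersion $f$ is injective on $K$, hence near $K$.
So $f\circ r$ is an embedding for suitable $r$, with the same normal Euler class.

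Two embeddings $f_0,f_1$ with the same normal Euler class are joined by
a regular homotopy $f_t$. Since $2+2+1<6$, we may assume that every $f_t$
is injective on $K$. By compactness, all the $f_t$ embed one neighbourhood of $K$.
For suitable $r$, then, $f_t\circ r$ is an isotopy, and $f_i\circ r$ is isotopic to $f_i$.
\end{proof}

\subsection{Stabilisation}
Our second quoted result says that $\Omega_4^{\mathrm{spin}^c}\approx\Z\oplus\Z$
is detected by the signature and the square of the characteristic element.

\begin{theorem}[{see \cite{f-k} or \cite[Chapter~XI]{kirby}}]\label{thm:bordism}
Let $Z$ be a closed oriented $4$-manifold and let $e\in H^2(Z)$ be characteristic.
If $\sigma(Z)=e^2=0$, then $Z$ bounds a compact oriented $5$-manifold $Y$ such that
$e$ extends to a characteristic element $c\in H^2(Y)$.
\end{theorem}

A \textit{stabilisation} of a pair $(V,e)$, with $e\in H^2(V)$, is a pair
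$(V\conn m(S^2\times S^2),\,e\oplus0)$ with $m\ge0$.
The following is an instance of Kreck's stable classification \cite{kreck}.
We prove it directly by Wall's middle level argument \cite{wall}.

\begin{proposition}\label{prop:stable}
Let $V_0$ and $V_1$ be $2$-handlebodies with boundary $\Sigma$ and
$\sigma(V_0)=\sigma(V_1)$. Let $e_i\in H^2(V_i)$ be characteristic with $e_0^2=e_1^2=1$.
Then $(V_0,e_0)$ and $(V_1,e_1)$ have stabilisations which are diffeomorphic,
as pairs, by a map restricting to the identity of $\Sigma$.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:bordism} to $Z=V_0\cup(\Sigma\times I)\cup(-V_1)$ and
$e=e_0\oplus e_1$. We obtain a connected cobordism $Y$ from $V_0$ to $V_1$,
a product along $\Sigma$, and a characteristic element $c\in H^2(Y)$
extending both $e_i$. Decompose $Y$ into handles of indices $1$ to $4$ on $V_0\times I$.

As in Proposition~\ref{prop:handle}, each $1$-handle contributes a boundary summand
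$S^1\times D^4$, which surgery on its core turns into $D^2\times S^3$.
The class $c$ survives: the obstruction to extending an integral lift of $w_2$
over the new piece lies in $H^3(D^2\times S^3,S^1\times S^3)=0$.
Doing this from both ends and reordering, we may assume that $Y$ consists of
$2$-handles followed by $3$-handles. Let $V$ be the level between them.
By symmetry, it suffices to show that $(V,c|_V)$ is a stabilisation of $(V_0,e_0)$
relative to $\Sigma$.

Choose a null-homotopy in $V_0$ of the attaching circle of the $j$th $2$-handle.
Together with the core of the handle it defines a class $s_j\in H_2(Y)$.
Changing the null-homotopy by $a\in\pi_2(V_0)=H_2(V_0)$ changes
$\langle c,s_j\rangle$ by $\langle e_0,a\rangle$.
This can be any integer, because $e_0^2=1$.
So we may assume that $\langle c,s_j\rangle=0$ for all $j$.

A generic homotopy of circles in a $4$-manifold is an isotopy.
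We can therefore slide the attaching circles along the chosen null-homotopies
until they are round circles in small disjoint balls.
The part of $Y$ below $V$ is then a boundary connected sum of $V_0\times I$ with
$D^3$-bundles $B_j$ over $S^2$, whose zero sections represent the $s_j$.
We have $c|_{B_j}=0$, hence $w_2(B_j)=0$ and $B_j\cong S^2\times D^3$.
Thus $(V,c|_V)\cong(V_0\conn m(S^2\times S^2),\,e_0\oplus0)$, as required.
\end{proof}

\section{The invariant}
We can now prove Takase's theorem.

\begin{proposition}\label{prop:inv}
Let $V$ be a Seifert surface for $F\co\Sigma\hookrightarrow S^6$. Then
\[
\Omega(F):=-\frac18\bigl(\sigma(V)-e_V^2\bigr)
\]
is an integer independent of $V$.
It is invariant under homology bordism, and in particular under isotopy.
\end{proposition}

\begin{proof}
The square of a characteristic element of a unimodular form is congruent to
the signature modulo $8$ \cite[Chapter~II, \S5]{m-h}, so $\Omega(F)$ is an integer.
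If $V_0$ and $V_1$ are any Seifert surfaces for two homology bordant
(possibly equal) embeddings, then
$\sigma(V_0)-e_{V_0}^2=\sigma(V_1)-e_{V_1}^2$
by Lemma~\ref{lem:field} and Proposition~\ref{prop:compare}.
\end{proof}

\begin{theorem}[{Takase \cite[Theorem~4.2]{takase}}]\label{thm:main}
For every oriented integral homology $3$-sphere $\Sigma$, the map
\[
\Omega\co\Emb(\Sigma,S^6)\to\Z
\]
is a bijection.
\end{theorem}

\begin{proof}
By Whitney's theorem there is an embedding $F\co\Sigma\hookrightarrow S^6$.
By Propositions~\ref{prop:seifert} and~\ref{prop:handle} it has a Seifert surface $V$
which is a $2$-handlebody.
Then $V\conn(S^2\times S^2)$ is a $2$-handlebody with the same boundary and signature.
For $k\in\Z$, the class $e_V\oplus(2,2k)$ on it is characteristic and has square
$e_V^2+8k$ (compare \cite[Corollary~6.2]{takase2}).
Realise this class by an embedding, using Proposition~\ref{prop:euler}.
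The restriction to $\Sigma$ has invariant $\Omega(F)+k$. So $\Omega$ is surjective.

Suppose that $\Omega(F_0)=\Omega(F_1)$.
By Corollary~\ref{cor:one}, choose Seifert surfaces $V_i$ for $F_i$ with $e_{V_i}^2=1$;
then $\sigma(V_0)=\sigma(V_1)$.
By Proposition~\ref{prop:handle}, replace them by $2$-handlebodies.
This preserves the signatures and therefore, by Proposition~\ref{prop:inv},
the equalities $e_{V_i}^2=1$.

Every stabilisation of $(V_i,e_{V_i})$ is again a Seifert surface for $F_i$
with its normal Euler class, and again a $2$-handlebody:
join $V_i$ by tubes to small copies of $S^2\times S^2\subset\R^3\times\R^3$,
which have trivial normal bundle, placed in disjoint balls missing $V_i$.
By Proposition~\ref{prop:stable}, $F_0$ and $F_1$ thus extend to embeddings of
one and the same $2$-handlebody with the same normal Euler class.
These extensions are isotopic by Proposition~\ref{prop:euler},
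and hence so are $F_0$ and $F_1$.
\end{proof}

\begin{remark}\label{rem:sum}
The invariant is additive under connected sum, as one sees by placing
two Seifert surfaces in disjoint balls and joining them by a band.
For $\Sigma=S^3$ we have therefore reproved Haefliger's isomorphism $C^3_3\approx\Z$.
The formula also shows that $\Omega$ is unchanged by a reflection of $S^6$,
and changes sign with the orientation of $\Sigma$.
\end{remark}

Let $\mu(\Sigma)\in\Z/2$ be the Rohlin invariant, that is, $\sigma(V)/8$ modulo $2$
for any compact spin $4$-manifold $V$ bounded by $\Sigma$.

\begin{corollary}[{\cite[Corollary~4.4]{takase}}]\label{cor:compress}
An embedding $F\co\Sigma\hookrightarrow S^6$ can be isotoped into $S^5$
exactly when $\Omega(F)\equiv\mu(\Sigma)\pmod2$.
\end{corollary}

\begin{proof}
An embedding in $S^5$ bounds an oriented hypersurface $V\subset S^5$.
This is spin and has $e_V=0$, so $\Omega=-\sigma(V)/8\equiv\mu(\Sigma)$.

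Conversely, suppose that the congruence holds.
Recall that $\Sigma$ bounds a spin $2$-handlebody $V$, and that the punctured
$K3$ surface is a spin $2$-handlebody of signature $-16$ \cite[\S\S5.7 and 8.3]{g-s}.
Adding copies of $\pm K3$, we arrange that $\sigma(V)=-8\Omega(F)$.
Circles in $S^4$ are unlinked and $V$ is spin, so $V\times I$ is a boundary connected sum
of copies of $S^2\times D^3$, and $V$ embeds in $S^5$.
The resulting embedding of $\Sigma$ has invariant $\Omega(F)$,
and is isotopic to $F$ by Theorem~\ref{thm:main}.
\end{proof}

\section{The homology bordism group}
In this section we deduce the results of \cite{takase} on homology bordism.
The first is immediate from Proposition~\ref{prop:inv} and Theorem~\ref{thm:main}.

\begin{corollary}[{\cite[Corollary~5.5]{takase}}]
For embeddings of a fixed $\Sigma$ in $S^6$,
homology bordism and isotopy are the same relation.
\end{corollary}

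Let $\Gamma^3_3$ be the set of homology bordism classes of embeddings of
all homology $3$-spheres in $S^6$, and let $\Theta^3_{\Z}$ be the homology cobordism group.
Like \cite{takase}, we need the fact that a compact acyclic $4$-manifold $A$
embeds in $S^5$. Indeed, the double of $A$ is a homology $4$-sphere, and every
homology $4$-sphere bounds a compact contractible manifold $C$ \cite[Theorem~3]{kervaire}.
The $6$-manifold $C\times I$ is contractible with simply connected boundary,
so it is $D^6$ by the $h$-cobordism theorem \cite[\S9]{milnor}.
This is our only use of that theorem.

\begin{theorem}[{\cite[Theorem~5.4]{takase}}]\label{thm:gamma}
Connected sum makes $\Gamma^3_3$ a group, and
\[
\bar\Omega\co\Gamma^3_3\to\Theta^3_{\Z}\oplus\Z,\qquad
[F\co\Sigma\hookrightarrow S^6]\mapsto([\Sigma],\Omega(F)),
\]
is an isomorphism.
\end{theorem}

\begin{proof}
The map is well defined by Proposition~\ref{prop:inv} and surjective by
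Theorem~\ref{thm:main}, and it takes connected sums to sums by Remark~\ref{rem:sum}.
Both assertions will follow once it is injective.

Let $F_i\co\Sigma_i\hookrightarrow S^6$ $(i=0,1)$ have the same invariant,
and let $W$ be a homology cobordism between $\Sigma_0$ and $\Sigma_1$.
Write $W=(D^3\times I)\cup A$, where $D^3\times I$ is a tubular neighbourhood of
an arc joining the two ends and $A$ is its exterior.
Then $A$ is acyclic, so it embeds in $S^6$, and the restriction to $\partial A$ has invariant $0$.
By Theorem~\ref{thm:main} and isotopy extension, every embedding
$\partial A\hookrightarrow S^6$ with invariant $0$ extends over $A$.
Pushing the interior inwards, we see that it extends to a proper embedding
$A\hookrightarrow D^7$.

Write $S^6=D^6_+\cup D^6_-$. Isotope each $F_i$ so that it is the standard inclusion
$D^3\subset D^6_+$ on $D^3\times\{i\}$ and maps the rest of $\Sigma_i$ into $\Int D^6_-$.
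The parts of $F_0$ and $F_1$ in $D^6_-$, joined by $S^2\times I\subset S^5\times I$,
form an embedding of $\partial A$ in $\partial(D^6_-\times I)\cong S^6$.
It is the connected sum of $F_0$ with the reversed mirror image of $F_1$,
so its invariant is $\Omega(F_0)-\Omega(F_1)=0$ by Remark~\ref{rem:sum}.
It therefore extends to a proper embedding of $A$ in $D^6_-\times I$.
Adding $D^3\times I\subset D^6_+\times I$, we obtain
a homology bordism between $F_0$ and $F_1$.
\end{proof}

\end{document}
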